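\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand\id{\mathrm 1}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Coind{\operatorname{Coind}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Perf{\operatorname{Perf}}
\newcommand\Asc{\operatorname{Asc}}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
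\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{All braid group actions extend to perverse schobers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal proved that every autoequivalence is a spherical twist. In other words, every local system of categories on a punctured disc extends to a perverse schober. We prove this in every dimension. Any action of a braid group on a dg-category comes from a framed $A_n$-schober, and there is an analogue for every Artin group. Any local system of dg-categories on the complement of a complexified real hyperplane arrangement extends to a schober. If the given categories are smooth and proper, then so is every category in the extension.
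\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Seg}, Segal showed that for any autoequivalence $\Phi$ of an enhanced triangulated category $\cD$ there is a spherical functor \cite{AL}
$$F:\cC\to\cD,$$
with right adjoint $R$, whose twist $[FR\to \id_\cD]$ is $\Phi$. Christ \cite{Chr} has since extended this to stable $\infty$-categories, Barbacovi \cite{Bar} has found a natural source category for a composite of two twists, and Abell\'an and G\"odicke \cite{AG} have given universal ways of making an adjunction spherical. Each of these constructions produces one spherical functor. But Seidel and Thomas \cite{ST} introduced spherical twists in order to construct \emph{braid group actions}. If we apply Segal's theorem to each generator of such an action we get a list of unrelated functors, which does nothing to explain the braid relations.

The structure that does explain them is a \emph{perverse schober}, or perverse sheaf of categories. Following Kapranov and Schechtman \cite{KS}, a spherical functor is a schober on a disc with one singular point, and its twist is the monodromy. So Segal's theorem says that every local system of categories on the punctured disc extends across the puncture. In higher dimensions, Dyckerhoff and Wedrich \cite{DW} have defined \emph{$A_n$-schobers}, which live on $\Sym^{n+1}(\C)$, and have shown that their twists satisfy the braid relations. Bondal, Kapranov and Schechtman \cite{BKS} have defined \emph{$\cH$-schobers} for any real hyperplane arrangement $\cH$. Particular local systems have been extended to schobers, for example those coming from Soergel bimodules \cite{DW} and from quasi-symmetric GIT quotients \cite{SVdB}.

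In this note we prove that an extension always exists.
\begin{itemize}
\item Every action of the braid group on $n+1$ strands comes from a framed $A_n$-schober. More generally we treat actions of any Artin group (Theorem \ref{thm.braid}).
\item Every local system on the complement of the complexification of $\cH$ extends to an $\cH$-schober, in which every pair of opposite faces gives a $4$-periodic semi-orthogonal decomposition. The arrangement may be any locally finite affine one, and the extension respects symmetries (Theorem \ref{thm.arr}).
\end{itemize}
Segal's theorem is the case $n=1$ of the first statement. His source category is usually not smooth, even when $\cD$ is the derived category of a point. Each of our categories is glued from finitely many copies of $\cD$, and is smooth, or proper, whenever $\cD$ is.
\pgap

Segal's category is a twisted form of the algebra $k[\partial]/\partial^2$. In Section \ref{sect.braid} we regard this as the smallest nilCoxeter algebra, and use the fact that every nilCoxeter algebra is graded by its Artin group. Several ingredients have precedents. Induction and restriction for nilCoxeter algebras were studied by Khovanov \cite{Kho}, and van de Kreeke \cite{vdK} has built one particular $A_n$-schober from the related nilHecke algebras. The interval modules that we use are analogues of modules for $0$-Hecke algebras studied in \cite{JKLO}. Our cotwists are versions of the Alvis--Curtis duality complex, and we analyse them by a method going back to \cite{CR, LS}. Achieving smoothness by adjoining quotients of free modules is an idea of Auslander (see \cite{KL}). Section \ref{sect.arr} deals with hyperplane arrangements, by applying the rank one construction to all hyperplanes at once.

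\begin{conv}
We work with dg-categories over a field $k$, up to quasi-equivalence, and do not treat general stable $\infty$-categories. The \emph{hull} of a dg-category is its category of twisted complexes. Group actions and local systems are homotopy coherent, \emph{i.e.}~they are functors to the $\infty$-category of dg-categories, and they take pretriangulated values. So a $\Z$-action is an invertible quasi-functor, as in \cite{Seg}. Since dg-categories form a combinatorial model category \cite{Tab}, any coherent diagram of them indexed by a small ordinary category is equivalent to a strictly commutative one \cite[Proposition 1.3.4.25]{Lur}. We call this replacement \emph{strictifying}.
\end{conv}

\section{Braid group actions}\label{sect.braid}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $B$ be its Artin group. For $w\in W$ we write $\sigma_w\in B$ for the lift of any reduced word for $w$. A subset $I\subset S$ has \emph{finite type} if the subgroup $W_I$ is finite, and then $w_I$ denotes its longest element. All subsets that we consider have finite type.

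We are interested in commutative diagrams of pretriangulated dg-categories $\cC_I$ and functors
$$\Res^I_J:\cC_I\to\cC_J\qquad (J\subset I)$$
which have left adjoints $\Ind^I_J$ and right adjoints $\Coind^I_J$. Such a diagram gives two kinds of cubes of functors. Firstly, fix $I,J\subset L$, and for $K\subset L$ put
\begin{equation}\label{eq.Gamma}
\Gamma_K=\Coind^I_{I\cap K}\Res^K_{I\cap K}\Coind^K_{J\cap K}\Res^J_{J\cap K}:\;\cC_J\to\cC_I.
\end{equation}
Units and Beck--Chevalley maps give transformations $\Gamma_{K'}\to\Gamma_K$ for $K\subset K'$. Given subsets $K_1,\dots,K_m\subset L$ we get an $m$-cube by letting $K$ run over their intersections, the empty intersection being $L$. We call its total fibre the \emph{defect} of $K_1,\dots,K_m$.

Secondly, let $P\subset L$ be a (possibly empty) union of connected components of the Coxeter graph of $L$. The \emph{cotwist} of $(L,P)$ is the total fibre of the cube
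$$K\mapsto \Coind^L_K\Res^L_K,\qquad P\subset K\subset L.$$

\begin{defn}[\cite{DW}]\label{defn.schober}
Let $W$ be the symmetric group on $n$ letters, with $S=\{s_1,\dots,s_{n-1}\}$. The diagram is a \emph{framed $A_{n-1}$-schober} if the following hold.
\begin{enumerate}
\item[(i)] Let $I=S\setminus\{s_a\}$, $J=S\setminus\{s_c\}$ and $L=S$. Take those of the sets
$$K_p=S\setminus\{s_p,\,s_{a+c-p}\},\qquad \max(0,a+c-n)\le p\le\min(a,c)$$
which are not the whole of $S$ (the symbols $s_0$ and $s_n$ are ignored). Their defect is an equivalence if $a+c=n$, and is zero otherwise.
\item[(ii)] The cotwist of $(S,\emptyset)$ is an equivalence.
\item[(iii)] Conditions (i) and (ii) also hold for each subdiagram $(\cC_{K\cup P})_{K\subset S'}$, where $S'\subset S$ is connected, and $P$ is disjoint from $S'$ and commutes with it.
\item[(iv)] If $L$ is the disjoint union of two commuting subsets, one contained in $I$ and the other in $J$, then $\Gamma_L\to\Gamma_{I\cap J}$ is an isomorphism.
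\end{enumerate}
\end{defn}

Here we have written the bifactorization cubes of \cite[Definition 3.14]{DW} in closed form. A subset of $S$ corresponds to the composition of $n$ which is cut at $i$ whenever $s_i$ is missing, and the set $K_{\min(a,c)}=I\cap J$ gives the direction of the basic Beck--Chevalley map. The word `framed' refers to the conditions on cotwists. When $n=2$ the definition says that the twist and cotwist of $\cC_S\to\cC_\emptyset$ are equivalences, so this functor is spherical.
\pgap

Suppose that $B$ acts on $\cD$, with $\sigma_s$ acting by $\Phi_s$. We want a diagram with $\cC_\emptyset=\cD$ such that the twist around $\cC_{\{s\}}\to\cD$ is $\Phi_s$.

\begin{rem}\label{rem.normalize}
It is convenient to change the action first. We precompose it with the automorphism $\sigma_s\mapsto\sigma_s^{-1}$ of $B$, and strictify. Now let $\cZ$ be the dg-category whose objects are the integers, with $\Hom(m,n)=k[n-m]$ and composition given by multiplication. Let each $\sigma_s$ act on $\cZ$ by $n\mapsto n+1$. Then $\cD\otimes\cZ$ is quasi-equivalent to $\cD$, and translation corresponds to $[1]$. Replacing $\cD$ by this category, we have a \emph{strict} action of $B$ on $\cD$ in which $\sigma_s$ acts by
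$$\Psi_s\cong\Phi_s^{-1}[1].$$
From now on we use this action, and write $\Psi_w$ for the action of $\sigma_w$.
\end{rem}

\subsection{Two examples}

\begin{eg}\label{eg.rank1}
Let $B=\Z$. Segal's source category is the hull of the Kleisli category of the square-zero monad $\id_\cD\oplus\Psi$, so its morphisms are
$$\Hom_\cD(d,d')\oplus\Hom_\cD(d,\Psi d').$$
Think of its objects as pairs $(N,d)$, where $N=k[\partial]/\partial^2$ is the free module over itself. A morphism is then an endomorphism of $N$ tensored with a morphism in $\cD$, with the rule that $\partial$ is accompanied by $\Psi$. If $\cD=\Perf(k)$ and $\Psi$ is the identity we get $\Perf(N)$, which is not smooth. Auslander's remedy is to adjoin the simple module $k$, along with the maps $N\to k\to N$. We can do this for any $\Psi$, by adjoining objects $(k,d)$ and letting $\Psi$ accompany the map $k\to N$. The result will turn out to be glued from two copies of $\cD$, like the non-commutative $\mathbb P^1$-bundles of \cite{HK}.
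\end{eg}

\begin{eg}
Let $B$ be the braid group on three strands. The functor
$$\id_\cD\oplus\Psi_1\oplus\Psi_2\oplus\Psi_1\Psi_2\oplus\Psi_2\Psi_1\oplus\Psi_1\Psi_2\Psi_1$$
is a monad, if we send non-reduced products to zero and use the braid relation for $\Psi_2\Psi_1\Psi_2$. It is a twisted form of the algebra $N$ with relations $\partial_1^2=\partial_2^2=0$ and $\partial_1\partial_2\partial_1=\partial_2\partial_1\partial_2$. Writing $N_i=k[\partial_i]/\partial_i^2$, we have decompositions of bimodules
$$N=(N_2\otimes N_1)\oplus N_2\partial_1\partial_2,\qquad\quad N=N_1\oplus(N_1\otimes\partial_2\otimes N_1).$$
The bimodule $N_2\partial_1\partial_2=\partial_1\partial_2N_1$ is invertible, and it will give the equivalence required by Definition \ref{defn.schober}(i). The second decomposition will give the required vanishing.
\end{eg}

\subsection{The general case}

The \emph{nilCoxeter algebra} $N_I$ has a basis $\partial_w$ for $w\in W_I$, where $\partial_u\partial_v$ is $\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$ and is zero otherwise. We grade it by $B$, giving $\partial_w$ degree $\sigma_w$. This grading is not cohomological, and introduces no signs.

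By a \emph{module} we mean a finite-dimensional left module $M=\bigoplus_{g\in B}M_g$ with $\partial_wM_g\subset M_{\sigma_wg}$. Its \emph{shift} $M\langle h\rangle$ has $M_g$ placed in degree $gh$. A homomorphism has degree $h$ if it sends each $M_g$ to $M'_{gh}$, and we have
$$\Hom_{N_I}(M,M')=\bigoplus_{h\in B}\Hom^h(M,M').$$
These spaces are \emph{not} derived.

Write $u\le v$ if $\ell(v)=\ell(vu^{-1})+\ell(u)$. This is the left weak order, and we need three standard facts about it \cite[Chapter 3]{BB}. It makes $W_I$ into a lattice. We have $u\le v$ if and only if every positive root made negative by $u$ is made negative by $v$. If $w\le z$, then $y\mapsto yw$ identifies the interval $[1,zw^{-1}]$ with $[w,z]$.

For $v\in W_I$ define the \emph{interval module}
$$M_v=N_I\big/\operatorname{span}\{\partial_w: w\not\le v\}.$$
Let $\cA_I$ be the category of finite direct sums of shifts of interval modules (and modules isomorphic to these by degree-preserving maps). A homogeneous map $M_v\to M_z$ sends the generator to a multiple of some $\partial_w$ with $w\le z$, and $\partial_y\partial_w$ is non-zero in $M_z$ exactly when $y\le zw^{-1}$. Hence
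\begin{equation}\label{eq.homs}
\Hom^h(M_v,M_z)=\begin{cases}k&\text{if $h=\sigma_w$ with $w\le z$ and $zw^{-1}\le v$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

For $J\subset L$ we have the restriction functor $\Res^L_J$ on modules, with adjoints
$$\Ind^L_J=N_L\otimes_{N_J}-\qquad\text{and}\qquad\Coind^L_J=\Hom_{N_J}(N_L,-).$$
Degrees multiply in a tensor product, and $\varphi\in\Coind^L_JM$ has degree $g$ if $\varphi(\partial_w)\in M_{\sigma_wg}$ for all $w$. If $xKx^{-1}=K'$ for subsets $K,K'\subset S$, and $x$ has minimal length in $xW_K$, we also have an equivalence $T_x$ from $N_K$-modules to $N_{K'}$-modules, given by the bimodule $\partial_xN_K=N_{K'}\partial_x$. All these functors preserve the degrees of homomorphisms, and the units and counits are degree-preserving.

\begin{lem}\label{lem.functors}
Let $J\subset L$, and put $x=w_Jw_L$ and $J'=x^{-1}Jx=w_LJw_L$. Then
$$\Coind^L_J\circ\, T_x\cong\Ind^L_{J'}.$$
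All the functors $\Res$, $\Ind$, $\Coind$ and $T_y^{\pm1}$ preserve the categories $\cA$.
\end{lem}
\begin{proof}
Let $\pi:N_L\to N_J\partial_x$ be the projection onto the span of the coset $W_Jx=xW_{J'}$, which contains $w_L$. It is a map of $(N_J,N_{J'})$-bimodules. So $b\mapsto \pi(-\cdot b)$ is a degree-preserving map of $(N_L,N_{J'})$-bimodules
$$N_L\to\Hom_{N_J}(N_L,N_J\partial_x).$$
It is injective, since the coefficient of $\partial_{w_L}$ in $\partial_{w_Lw^{-1}}b$ is the coefficient of $\partial_w$ in $b$. As $N_L$ is free over $N_J$, the two sides have the same dimension, and the right-hand side is the bimodule for $\Coind^L_JT_x$. This proves the first claim.

We have $T_yM_v\cong M_{yvy^{-1}}\langle\sigma_y\rangle$, so it remains to consider $\Res$ and $\Ind$. The module $\Res^L_JM_v$ is a direct sum over the cosets $W_Jy$. If $y$ is the shortest element of its coset then the coset is the interval $[y,w_Jy]$. Its intersection with $[1,v]$ is either empty or is $[y,uy]$, where $uy=v\wedge w_Jy$. So the corresponding summand is either zero or $M_u\langle\sigma_y\rangle$.

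For $v\in W_J$, the module $\Ind^L_JM_v$ is the quotient of $N_L$ obtained by keeping only the basis elements $\partial_{yu}$, where $y$ is shortest in $yW_J$ and $u\le v$. For any such $y$ and any $u\in W_J$, the elements $yu$ and $u$ negate the same positive roots of $W_J$. Also $w_Lw_Jv$ negates every positive root of $W_L$ which is not a root of $W_J$. Hence $u\le v$ if and only if $yu\le w_Lw_Jv$, and $\Ind^L_JM_v\cong M_{w_Lw_Jv}$.
\end{proof}

Now we bring in $\cD$, just as in Example \ref{eg.rank1}. Consider the dg-category whose objects are pairs $(M,d)$ with $M\in\cA_I$ and $d\in\cD$, with morphisms
$$\Hom\big((M,d),(M',d')\big)=\bigoplus_{h\in B}\Hom^h(M,M')\otimes\Hom_\cD(d,hd').$$
If $f$ has degree $h$ then composition is given by
$$(f'\otimes\alpha')\circ(f\otimes\alpha)=f'f\otimes\big(h(\alpha')\circ\alpha\big).$$
We define $\cC_I$ to be the hull of this dg-category.

A linear functor between the categories $\cA$ which preserves the degrees of homomorphisms induces a dg-functor between the categories $\cC$. A degree-preserving natural transformation $\eta$ induces the closed natural transformation $\eta\otimes\id$. Both assignments strictly respect composition. So we have a strictly commutative diagram of dg-functors $\Res^I_J:\cC_I\to\cC_J$, with strict adjoints $\Ind^I_J$ and $\Coind^I_J$, and we have equivalences $T_x$. Moreover, a degree-preserving homotopy equivalence between bounded complexes of such functors remains one on the categories $\cC$.

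There are natural isomorphisms $(M\langle g\rangle,d)\cong(M,gd)$. In particular $\cC_\emptyset\simeq\cD$, under $(M,d)\mapsto\bigoplus_g M_g\otimes gd$. This identifies the monad $N_I\otimes-$ with
\begin{equation}\label{eq.monad}
\Res^I_\emptyset\Ind^I_\emptyset=\bigoplus_{w\in W_I}\Psi_w.
\end{equation}
The product $\Psi_u\Psi_v\to\Psi_{uv}$ is the isomorphism given by the action if the lengths add, and is zero otherwise.

\subsection{Twists}

Put $I=\{s\}$ in \eqref{eq.monad}. The fibre of the unit is $\Psi_s[-1]=\Phi_s^{-1}$, and taking right adjoints gives
\begin{equation}\label{eq.twist}
\big[\Res^{\{s\}}_\emptyset\Coind^{\{s\}}_\emptyset\to\id_\cD\big]\cong\Phi_s.
\end{equation}
So we have the correct twists. To compute the other defects we again work with left adjoints. The left adjoint of \eqref{eq.Gamma} is given by the bimodule
$$G_K=N_J\otimes_{N_{J\cap K}}N_K\otimes_{N_{I\cap K}}N_I.$$
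The units and counits of $\Ind\dashv\Res$ are given by inclusion and multiplication, so the maps $G_K\to G_{K'}$ are those induced by $N_K\subset N_{K'}$.

Let $X$ be the set of shortest representatives of the double cosets $W_J\backslash W_L/W_I$. For $x\in X$ put $J_x=J\cap xIx^{-1}$. Recall from \cite[\S2.1]{GP} that $W_J\cap xW_Ix^{-1}=W_{J_x}$, and that each element of $W_JxW_I$ is uniquely a product $uxv$ with $v\in W_I$ and with $u\in W_J$ shortest in $uW_{J_x}$. The lengths add in this product. Therefore
\begin{equation}\label{eq.mackeybimod}
N_L=\bigoplus_{x\in X}N_J\otimes_{N_{J_x}}\partial_xN_I,
\end{equation}
which in terms of functors is the Mackey formula
\begin{equation}\label{eq.mackey}
\Res^L_J\Ind^L_I\cong\bigoplus_{x\in X}\Ind^J_{J_x}\,T_x\,\Res^I_{x^{-1}J_xx}.
\end{equation}

Apply \eqref{eq.mackeybimod} to the subsets $I\cap K$ and $J\cap K$ of $K$. All descents of an element of $W_K$ lie in $K$, so the set of shortest representatives is now $X\cap W_K$. For $x$ in this set we have $(J\cap K)\cap x(I\cap K)x^{-1}=J_x\cap K$, because $W_K\cap S=K$. So $G_K=\bigoplus_{x\in X}G_K^x$, where
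$$G_K^x=\begin{cases}N_J\otimes_{N_{J_x\cap K}}\partial_xN_I&\text{if }x\in W_K,\\ 0&\text{otherwise.}\end{cases}$$
The maps $G_K\to G_{K'}$ send $1\otimes\partial_x$ to $1\otimes\partial_x$. Hence the cube attached to any $K_1,\dots,K_m$ is a direct sum of cubes $G^x$, and we observe:
\begin{enumerate}
\item[(a)] If $x\in W_{K_i}$ and $J_x\subset K_i$ for some $i$, then every edge of $G^x$ in the $i$th direction is an isomorphism. So its total complex is contractible.
\item[(b)] If $x\notin W_{K_i}$ for every $i$, then the total complex of $G^x$ is the single term $G^x_L$.
\end{enumerate}

\begin{prop}\label{prop.defects}
If $W$ is a symmetric group then conditions \emph{(i)} and \emph{(iv)} of Definition \ref{defn.schober} hold, and \emph{(i)} also holds for the subdiagrams in \emph{(iii)}.
\end{prop}
\begin{proof}
In (iv) we have $W_L=W_JW_I$, so $X=\{1\}$, and (a) applies with $K_1=I\cap J$.

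In (i), the double coset of $w$ is determined by the number $p=\big|w[1,a]\cap[1,c]\big|$, which runs over the stated range. Put $q=a+c-p$. The shortest representative $x_p$ fixes everything outside $(p,q]$, and it maps $(p,a]$ to $(c,q]$ and $(a,q]$ to $(p,c]$, preserving the order within each block. So $x_p\in W_{K_p}$. The group $W_{J_{x_p}}$ preserves $[1,c]$ and $x_p[1,a]$, hence also their intersection $[1,p]$ and their union $[1,q]$. So $J_{x_p}\subset K_p$.

By (a), the summand $G^{x_p}$ contributes nothing unless $K_p=S$. This happens only if $a+c=n$ and $p=0$. In that case $x_0$ exchanges two complementary blocks, so it lies in no $W_K$ with $K\neq S$, and $x_0Ix_0^{-1}=J$. By (b) the total complex is homotopy equivalent to $T_{x_0}$, and the defect is the inverse of this equivalence.

For a subdiagram we adjoin $P$ to each of $I,J,L$ and $K_p$. This leaves $X$ unchanged and adjoins $P$ to each $J_x$, so the same argument applies.
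\end{proof}

\subsection{Cotwists}

We return to an arbitrary Coxeter system.

\begin{prop}\label{prop.cotwist}
The cotwist of every pair $(L,P)$ is an autoequivalence of $\cC_L$.
\end{prop}
\begin{proof}
Fix $P$. All subsets in this proof, other than intersections arising from \eqref{eq.mackeybimod}, are understood to contain $P$. Let $\Theta_L$ be the total complex of the cube of bimodules $N_L\otimes_{N_K}N_L$, with the term $K=L$ in degree zero. Its right adjoint $\Theta'_L$ is the complex of functors that defines the cotwist. Both act on the homotopy category $\cK_L$ of bounded complexes in $\cA_L$, formed using degree-preserving maps. This is a triangulated category with finite-dimensional Hom spaces.

It is enough to show that $\Theta_L$ is an autoequivalence of $\cK_L$. Indeed, the unit and counit are then homotopy equivalences at each $M\in\cA_L$, hence at each $(M,d)$, and these objects generate $\cC_L$. We use induction on $|L\setminus P|$. If $L=P$ then $\Theta_L$ is the identity.
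\pgap

\emph{Step 1.} Let $J\subsetneq L$, and let $x$ and $J'$ be as in Lemma \ref{lem.functors}. We claim that
\begin{equation}\label{eq.restheta}
\Res^L_J\Theta_L\;\cong\;\Theta_J\,T_x\Res^L_{J'}\big[\,|L\setminus J|\,\big].
\end{equation}
Write $\Asc(y)=\{s\in L:\ell(ys)>\ell(y)\}$. By \eqref{eq.mackeybimod}, the terms of $\Res^L_J\Theta_L$ are direct sums of the bimodules
$$N_J\otimes_{N_{J\cap yKy^{-1}}}\partial_yN_K\otimes_{N_K}N_L,$$
where $y$ is shortest in $W_Jy$ and $K\subset\Asc(y)$. Such a $y$ lies in $W_{L\setminus P}$, so it commutes with $P$, and $P\subset\Asc(y)$. The map from $K$ to $K'\supset K$ sends the summand for $y$ to the summand for the shortest element of $W_JyW_{K'}$. So filtering by $\ell(y)$ gives a termwise split filtration by subcomplexes, whose associated graded is a direct sum of cubes, one for each $y$.

Suppose there is an $s\in\Asc(y)$ with $ysy^{-1}\notin J$. Then $s\notin P$, and adding $s$ to $K$ does not change the bimodule above. So the cube for $y$ is contractible. If there is no such $s$, then every $s\in L$ shortens $w_Jy$ on the right, so $w_Jy=w_L$ and $y=x$. Finally $\Asc(x)=J'$, since $x=w_Lw_{J'}$, and the cube for $x$ is the right-hand side of \eqref{eq.restheta}. This proves the claim.

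The same argument with left and right exchanged gives
$$\Theta_L\Ind^L_J\cong\Ind^L_{J'}T_{x^{-1}}\Theta_J\big[\,|L\setminus J|\,\big].$$
Take right adjoints of this and use the inductive hypothesis. Dropping $L$ from the notation, we find equivalences $U_J,U'_J:\cK_{J'}\to\cK_J$ such that
\begin{equation}\label{eq.U}
\Res_J\Theta\cong U_J\Res_{J'}\qquad\text{and}\qquad\Res_J\Theta'\cong U'_J\Res_{J'}.
\end{equation}

\emph{Step 2.} Call $Y\in\cK_L$ \emph{cuspidal} if $\Res_JY=0$ for all $J\subsetneq L$. Since $J\mapsto J'$ is an involution, \eqref{eq.U} shows that $Y$ is cuspidal if either $\Theta Y$ or $\Theta'Y$ is. If $Y$ is cuspidal then the natural maps $Y\to\Theta Y$ and $\Theta'Y\to Y$ are isomorphisms. It follows that $\Theta'$ kills no non-zero object, so we only need to show that $\Theta$ is fully faithful.

Take $Z\in\cK_L$, and let $Y$ be the cone on the unit $\eta:Z\to\Theta'\Theta Z$. By a triangle identity $\Theta\eta$ is a split monomorphism, so for $J\subsetneq L$ we have
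$$\Res_J\Theta\Theta'\Theta Z\;\cong\;\Res_J\Theta Z\oplus\Res_J\Theta Y.$$
By \eqref{eq.U} the left-hand side is the image of $\Res_J\Theta Z$ under the equivalence $U_JU'_{J'}$. Comparing the dimensions of endomorphism algebras gives $\Res_J\Theta Y=0$. So $\Theta Y$ is cuspidal, and hence so is $Y$.

By Lemma \ref{lem.functors}, an object induced from a proper subset is also coinduced from one, so it receives no non-zero maps from any $Y[i]$. The cone on $Z\to\Theta Z$ is built from such objects, so $\Hom(Y[i],Z)\to\Hom(Y[i],\Theta Z)$ is bijective. Since $Y\to\Theta Y$ is an isomorphism, naturality of $\id\to\Theta$ shows that
$$\Theta:\Hom(Y[i],Z)\to\Hom(\Theta Y[i],\Theta Z)=\Hom(Y[i],\Theta'\Theta Z)$$
is bijective for all $i$. This map is composition with $\eta$. Hence $\Hom(Y,Y)=0$, and $\eta$ is an isomorphism.
\end{proof}

\subsection{Smoothness}

So far we could have used free modules alone. The other interval modules are there so that we can apply the following standard criterion.

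\begin{lem}\label{lem.smooth}
Let $E_i:\cD_i\to\cC$, for $1\le i\le r$, be dg-functors between pretriangulated dg-categories which are fully faithful on cohomology and whose images generate $\cC$. Suppose that the bimodule $\Hom(E_i-,E_j-)$ is acyclic for $i>j$, and is quasi-isomorphic to a finite direct sum of invertible bimodules for $i<j$. If all the $\cD_i$ are smooth, or proper, then so is $\cC$.
\end{lem}
\begin{proof}
Properness is clear. Up to quasi-equivalence $\cC$ is the hull of an upper-triangular dg-category $\cU=\cU_0\oplus\cJ$, where $\cU_0=\bigsqcup_i\cD_i$ and $\cJ$ consists of the bimodules with $i<j$. The reduced bar resolution relative to $\cU_0$ builds the diagonal bimodule of $\cU$ from the derived tensor products $\cU\otimes\cJ^{\otimes m}\otimes\cU$ over $\cU_0$, and these vanish for $m\ge r$. Each block of $\cJ^{\otimes m}$ is a finite sum of invertible bimodules. An invertible bimodule between smooth dg-categories is perfect, being the image of the diagonal under an equivalence. So the diagonal of $\cU$ is perfect.
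\end{proof}

For $v\in W_I$ let $u_1,\dots,u_m$ be the maximal elements strictly below $v$. The quotient maps between interval modules form a cube, with total complex
$$E_v=\Big[\,M_v\to\bigoplus_iM_{u_i}\to\bigoplus_{i<j}M_{u_i\wedge u_j}\to\cdots\Big]$$
starting in degree zero. By \eqref{eq.homs}, the complex $\Hom^h(E_v,M_z)$ is zero unless $h=\sigma_w$ with $w\le z$ and $zw^{-1}\le v$. In that case it is the augmented chain complex of the simplex with vertices $\{i: zw^{-1}\le u_i\}$. This is acyclic unless there are no vertices, which means that $z=vw$ with lengths adding.

So if $\ell(z)\le\ell(v)$, then $\Hom(E_v,M_z)$ is acyclic for $z\ne v$, and has one-dimensional cohomology spanned by the projection for $z=v$. The other terms of $E_z$ are indexed by elements shorter than $z$. Therefore
$$\Hom(E_v,E_v)\simeq k\cdot\id,\qquad\quad\Hom(E_v,E_z)\simeq0\quad\text{if $z\neq v$ and $\ell(z)\le\ell(v)$}.$$
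Now consider the dg-functors $\cD\to\cC_I$ given by $d\mapsto(E_v,d)$, ordered by the length of $v$. We have
$$\Hom\big((E_v,d),(E_z,d')\big)=\bigoplus_h\Hom^h(E_v,E_z)\otimes\Hom_\cD(d,hd').$$
So these functors are fully faithful and semi-orthogonal, and the bimodules between them are finite sums of shifts of the invertible bimodules $\Hom_\cD(-,h-)$. By induction on length their images generate every $(M_v,d)$, hence all of $\cC_I$. Thus Lemma \ref{lem.smooth} applies.

Combining this with \eqref{eq.twist} and Propositions \ref{prop.defects} and \ref{prop.cotwist}, we obtain our first main result.

\begin{thm}\label{thm.braid}
Let the Artin group of a Coxeter system $(W,S)$ act on a pretriangulated dg-category $\cD$, with the generators acting by $\Phi_s$. Then there is a commutative diagram of pretriangulated dg-categories $\cC_I$, indexed by the subsets $I\subset S$ of finite type, whose functors have both adjoints, such that:
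\begin{enumerate}
\item $\cC_\emptyset\simeq\cD$, and each $\cC_{\{s\}}\to\cD$ is spherical with twist $\Phi_s$. The monad on $\cD$ determined by $\cC_I$ is \eqref{eq.monad}.
\item The Mackey formula \eqref{eq.mackey} holds, and all cotwists are equivalences.
\item $\cC_I$ has a semi-orthogonal decomposition into $|W_I|$ copies of $\cD$. It is smooth if $\cD$ is smooth, and proper if $\cD$ is proper.
\item If $W$ has type $A_n$ then the diagram is a framed $A_n$-schober.
\end{enumerate}
\end{thm}

The product on the monad \eqref{eq.monad} records the isomorphisms $\Psi_u\Psi_v\cong\Psi_{uv}$. So the diagram remembers the chosen isomorphisms in the braid relations, as well as the functors $\Phi_s$. For three strands no further coherence is needed.

\begin{cor}
Any two invertible quasi-functors $\Phi_1,\Phi_2:\cD\to\cD$ with $\Phi_1\Phi_2\Phi_1\cong\Phi_2\Phi_1\Phi_2$ are the twists of a framed $A_2$-schober. If $\cD$ is smooth and proper then all four categories can be chosen smooth and proper.
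\end{cor}
\begin{proof}
The braid group on three strands has a presentation with one relator, which is not a proper power. By Lyndon's theorem the presentation complex is aspherical. The two functors and the isomorphism define a local system on this complex, hence a coherent action.
\end{proof}

\begin{rem}\label{rem.geometric}
Orlov \cite{Orl} proved that admissible subcategories of derived categories of smooth projective varieties are closed under gluing along perfect bimodules. So if $\cD=D^b(X)$ with $X$ smooth and projective, then each $\cC_I$ is admissible in the derived category of a smooth projective variety.
\end{rem}

\section{Hyperplane arrangements}\label{sect.arr}

From the previous section we need only Lemma \ref{lem.smooth}. Let $\cH$ be a locally finite arrangement of affine hyperplanes in a finite-dimensional real vector space $V$, and let $V_\C^\circ\subset V_\C$ be the complement of their complexifications. The arrangement divides $V$ into faces, and the open faces are called chambers. We write $F\le G$ if $F$ lies in the closure of $G$. Three faces $(F_1,F_2,F_3)$ are \emph{collinear} if they have a common lower bound and there are points $p_i\in F_i$ with $p_2\in[p_1,p_3]$. Two faces $G,G'>F$ are \emph{opposite} at $F$ if $(G,F,G')$ is collinear.

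\begin{defn}[{\cite{BKS}, \cite[Definition 3.4]{SVdB}}]
An \emph{$\cH$-schober} consists of triangulated categories $\cE_F$, and compatible fully faithful functors $\cE_G\to\cE_F$ for $F\le G$ which have right adjoints. For $G,G'\ge F$ let $\phi_{GG'}$ be the resulting functor $\cE_G\to\cE_F\to\cE_{G'}$. We require:
\begin{enumerate}
\item[(I)] $\phi_{GG'}$ is an equivalence if $G\ne G'$ have the same affine span and share a facet.
\item[(T)] The counit gives an isomorphism $\phi_{F_2F_3}\phi_{F_1F_2}\cong\phi_{F_1F_3}$ if $(F_1,F_2,F_3)$ is collinear.
\end{enumerate}
\end{defn}

For a point in a line this is weaker than a spherical functor. The stronger condition, considered in \cite{SVdB}, is that faces $G,G'$ opposite at $F$ should give $4$-periodic semi-orthogonal decompositions
\begin{equation}\label{eq.periodic}
\cE_F=\langle\cE_G^\perp,\cE_G\rangle=\langle\cE_G,\cE_{G'}^\perp\rangle=\langle\cE_{G'}^\perp,\cE_{G'}\rangle=\langle\cE_{G'},\cE_G^\perp\rangle.
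\end{equation}
These correspond to spherical functors by \cite{HLS}. Our schobers will have this property too.

\subsection{Local systems}

For chambers $c,c'$, let $U_{cc'}\subset V_\C^\circ$ be the set of points $u+iv$ satisfying the following for each $H\in\cH$.
\begin{itemize}
\item If $H$ does not separate $c$ from $c'$, then $u$ lies strictly on the same side of $H$ as they do.
\item If $H$ separates $c$ from $c'$ and $u\in H$, then $v$ points strictly into the side of $H$ containing $c'$.
\end{itemize}
This set is weakly contractible. To see this, choose $p\in c$ and $p'\in c'$. Translation by $it(p'-p)$ preserves $U_{cc'}$ for $t\ge0$. For large $t$ it moves any compact subset into the convex subset where $v$ points into the side containing $c'$ for all of the finitely many separating hyperplanes.

Call a sequence of chambers $(c_0,\dots,c_m)$ \emph{monotone} if it changes sides at most once with respect to each hyperplane. It follows from the definition that
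\begin{equation}\label{eq.nested}
U_{c_ic_j}\subset U_{c_0c_m}\qquad\text{for $i\le j$ in a monotone sequence.}
\end{equation}

The local system underlying an $\cH$-schober has fibre $\cE_c$ over the chamber $c$. For chambers with a common face, transport from $c'$ to $c$ inside $U_{cc'}$ is $\phi_{c'c}$, and the isomorphisms (T) correspond to the homotopies provided by \eqref{eq.nested}. (For the opposite orientation convention, replace $v$ by $-v$ throughout.)

Conversely, let $\cL$ be a local system of dg-categories on $V_\C^\circ$. Taking its homotopy colimit over each $U_{cc'}$ gives a diagram indexed by the poset of these subsets, which we strictify. We obtain dg-categories $\cD_{cc'}$, each quasi-equivalent to the fibre of $\cL$ at any point of $U_{cc'}$. Each inclusion \eqref{eq.nested} gives a quasi-equivalence $\cD_{c_ic_j}\to\cD_{c_0c_m}$, and these dg-functors compose strictly. We leave them out of the notation, and write $\cD_c$ for $\cD_{cc}$.

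\subsection{The extension}

In Example \ref{eg.rank1} we had a sequence of maps $N\to k\to N\to k\to\cdots$, in which a composite vanishes exactly when it passes through $N$. We now use one such sequence for each hyperplane, with a copy of $N$ and a copy of $k$ on either side.

Choose a positive side of each hyperplane. A \emph{label} is a function $a:\cH\to\Z/4$ for which there is a chamber $c(a)$ lying on the positive side of $H$ exactly when $a_H\in\{0,1\}$. A sequence of labels is \emph{short} if, for each $H$, its values at $H$ form a weakly increasing sequence in one of the two chains
$$0<1<2\qquad\text{or}\qquad 2<3<0.$$
Subsequences of a short sequence are short, and its sequence of chambers is monotone.

Consider the dg-category whose objects are pairs $(a,d)$, with $a$ a label and $d\in\cD_{c(a)}$, and whose morphisms are
$$\Hom\big((a,d),(a',d')\big)=\begin{cases}\Hom_{\cD_{c(a)c(a')}}(d,d')&\text{if $(a,a')$ is short,}\\ 0&\text{otherwise.}\end{cases}$$
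Morphisms along $(a,a',a'')$ are composed in $\cD_{c(a)c(a'')}$ if this triple is short, and otherwise their composite is zero.

This is associative. At each $H$, a short sequence with equal end values is constant, and distinct end values (in order) determine which chain is used. So $(a^0,a^1,a^2,a^3)$ is short if and only if $(a^0,a^1,a^2)$ and $(a^0,a^2,a^3)$ are, and also if and only if $(a^1,a^2,a^3)$ and $(a^0,a^1,a^3)$ are. Both bracketings of a triple composite therefore give the composite in $\cD_{c(a^0)c(a^3)}$ when the whole sequence is short, and give zero otherwise. Let $\cE$ be the hull of this dg-category.

We say that $a$ is a \emph{label of} the face $F$ if, for each $H$ not containing $F$, we have $a_H=0$ or $a_H=2$ according as $F$ is on the positive or negative side of $H$. A face has finitely many labels. Let $\cE_F\subset\cE$ be the hull of the objects $(a,d)$ with $a$ a label of $F$. Then $\cE_G\subset\cE_F$ when $F\le G$. A chamber $c$ has just one label, so $\cE_c\simeq\cD_c$.

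\begin{lem}\label{lem.short}
Let $a,a',a''$ be labels.
\begin{enumerate}
\item Suppose that $a'_H\in\{a_H,a''_H\}$ for each $H$. Then $(a,a'')$ is short if and only if both $(a,a')$ and $(a',a'')$ are, and in that case $(a,a',a'')$ is short.
\item Suppose that for each $H$ either $a_H=a'_H$ or $\{a_H,a''_H\}=\{0,2\}$. Then $(a',a'')$ is short if and only if both $(a,a')$ and $(a,a'')$ are, and in that case $(a,a',a'')$ is short.
\end{enumerate}
\end{lem}
\begin{proof}
We can check one hyperplane at a time. Part (1) is immediate, and so is part (2) when $a_H=a'_H$. By symmetry the remaining case is $a_H=0$ and $a''_H=2$. Then $(0,2)$ is short, and each of $(a'_H,2)$, $(0,a'_H)$ and $(0,a'_H,2)$ is short exactly when $a'_H\neq3$.
\end{proof}

\begin{prop}\label{prop.Hschober}
The categories $\cE_F$ form an $\cH$-schober which satisfies \eqref{eq.periodic}, and its underlying local system is $\cL$.
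\end{prop}
\begin{proof}
For a face $G$ and a label $a$, let $Ga$ be the label of $G$ which agrees with $a$ on the hyperplanes containing $G$. This is indeed a label: its chamber is reached by moving a little from $G$ towards $c(a)$. Let $X=(a,d)$. If $(Ga,a)$ is short, choose $d'\in\cD_{c(Ga)}$ with a homotopy equivalence $d'\to d$ in $\cD_{c(Ga)c(a)}$, and put $\gamma_GX=(Ga,d')$. Otherwise put $\gamma_GX=0$. In either case we have a morphism
$$\epsilon:\gamma_GX\to X.$$

Let $Y=(b,e)$, and suppose that $(Ga)_H\in\{b_H,a_H\}$ for all $H$. Then
\begin{equation}\label{eq.counit}
\epsilon_*:\Hom(Y,\gamma_GX)\to\Hom(Y,X)
\end{equation}
is a quasi-isomorphism. Indeed, by Lemma \ref{lem.short}(1) either both sides are zero or $(b,Ga,a)$ is short. In the latter case the map consists of applying a quasi-equivalence and then composing with a homotopy equivalence.

The supposition holds whenever $b$ is a label of $G$. So the cone on $\epsilon$ lies in $\cE_G^\perp$. Since the objects $X$ generate $\cE$, the inclusion $\cE_G\subset\cE$ has a right adjoint $\gamma_G$, given on generators as above, with counit $\epsilon$. We have $\phi_{G'G}=\gamma_G|_{\cE_{G'}}$.

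Let $(F_1,F_2,F_3)$ be collinear, let $a$ be a label of $F_1$, and let $b$ be a label of $F_3$. If $H\supset F_2$ then $(F_2a)_H=a_H$. Otherwise one of $F_1$ and $F_3$ lies strictly on the same side of $H$ as $F_2$, so $(F_2a)_H\in\{a_H,b_H\}$. Hence \eqref{eq.counit}, with $G=F_2$, is a quasi-isomorphism for all $X\in\cE_{F_1}$ and $Y\in\cE_{F_3}$. This is (T).

Now let $G,G'$ be opposite at $F$, let $a$ be a label of $F$, and let $b$ be a label of $G'$. If $H\supset G$ or $H\not\supset F$ then $(Ga)_H=a_H$. Any other $H$ separates $G$ from $G'$, so $\{(Ga)_H,b_H\}=\{0,2\}$. Applying Lemma \ref{lem.short}(2) to $(Ga,a,b)$, we see as before that $\epsilon$ gives quasi-isomorphisms
\begin{equation}\label{eq.opposite}
\Hom(X,Y)\simeq\Hom(\gamma_GX,Y)\simeq\Hom(\gamma_GX,\gamma_GY),\qquad X\in\cE_F,\;Y\in\cE_{G'}.
\end{equation}
In particular $\phi_{G'G}$ is fully faithful. The faces $G$ and $G'$ lie in the same hyperplanes, so $b\mapsto Gb$ is a bijection between their labels, and each pair $(Gb,b)$ is short. So the essential image of $\phi_{G'G}$ contains all the generators of $\cE_G$, and it is an equivalence. This includes (I). It now follows from \eqref{eq.opposite} that $\phi_{G'G}^{-1}\gamma_G$ is left adjoint to the inclusion $\cE_{G'}\subset\cE_F$, and that ${}^\perp\cE_{G'}=\ker\gamma_G=\cE_G^\perp$ inside $\cE_F$. Exchanging $G$ and $G'$ completes the proof of \eqref{eq.periodic}.

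Finally, the labels of chambers take only even values, so a sequence of them is short exactly when the chambers are monotone. By construction $\phi_{c'c}$ is the equivalence $\cD_{c'}\to\cD_{cc'}\leftarrow\cD_c$, which is the transport of $\cL$ inside $U_{cc'}$. For collinear chambers $(c'',c',c)$ the isomorphism (T) is given by composing the maps $\epsilon$ in $\cD_{cc''}$, so it is the one that $\cL$ assigns to \eqref{eq.nested}.
\end{proof}

\begin{prop}\label{prop.Hsmooth}
The category $\cE_F$ has a semi-orthogonal decomposition with one component $\cD_{c(a)}$ for each label $a$ of $F$, and this satisfies the hypotheses of Lemma \ref{lem.smooth}.
\end{prop}
\begin{proof}
Let $A$ be the set of hyperplanes $H\supset F$ with $a_H$ even. Adding $1$ to the values of $a$ on a subset $A'\subset A$ gives another label $a+A'$ of $F$, with the same chamber. The objects $(a+A',d)$ and the maps $\id_d$ form a commutative cube. Let $E_a(d)$ be its total complex, starting with $(a,d)$ in degree zero.

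Let $b$ be a label of $F$, and consider $\Hom\big(E_a(d),(b,e)\big)$. Suppose that $b_H\neq a_H$ for some $H\in A$. Then $(a_H,b_H)$ is short if and only if $(a_H+1,b_H)$ is, and in that case $(a_H,a_H+1,b_H)$ is short. So all edges in the direction $H$ induce isomorphisms, and the complex is acyclic. Suppose instead that $b$ agrees with $a$ on $A$. Since $(a_H+1,a_H)$ is not short, the complex is just $\Hom\big((a,d),(b,e)\big)$. In a short pair an odd value can only stay fixed or become even, so this is zero unless $b=a$ or $b$ has fewer odd values than $a$.

Every term of $E_b(e)$ after the first has more odd values than $b$. It follows that $E_a:\cD_{c(a)}\to\cE_F$ is fully faithful, and that $\Hom(E_a-,E_b-)$ is acyclic if $b\ne a$ has at least as many odd values as $a$. In general this bimodule is the tensor product of a finite-dimensional complex with the invertible bimodule $\Hom_{\cD_{c(a)c(b)}}(-,-)$. The images of the $E_a$ generate $\cE_F$, by descending induction on the number of odd values.
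\end{proof}

Suppose that a discrete group $\Lambda$ acts affinely on $V$ preserving $\cH$, and that $\cL$ is $\Lambda$-equivariant. Then the $\cD_{cc'}$ form a diagram on the larger category in which a morphism $U\to U'$ is an element $g\in\Lambda$ with $gU\subset U'$, and we strictify over this category instead. The choice of positive sides is immaterial, since changing it at $H$ adds $2$ to every value $a_H$, which exchanges the two chains. So $\Lambda$ acts strictly on $\cE$, with $g\cE_F=\cE_{gF}$. Together with Propositions \ref{prop.Hschober} and \ref{prop.Hsmooth} this gives our second main result.

\begin{thm}\label{thm.arr}
Let $\cH$ be any locally finite real affine hyperplane arrangement. Every local system $\cL$ of pretriangulated dg-categories on $V_\C^\circ$, with fibre $\cD$, extends to an $\cH$-schober $(\cE_F)$ such that:
\begin{enumerate}
\item Every pair of opposite faces gives $4$-periodic decompositions \eqref{eq.periodic}.
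\item Each $\cE_F$ has a semi-orthogonal decomposition into finitely many copies of $\cD$. It is smooth if $\cD$ is smooth, and proper if $\cD$ is proper.
\item If $\cL$ is equivariant for a group of affine symmetries of $\cH$, then so is the schober.
\end{enumerate}
\end{thm}

\begin{rem}
Taking $\Lambda$ to be a lattice of translations, we get extensions over the algebraic torus $V_\C/\Lambda$. This is the setting of the stringy K\"ahler moduli spaces in \cite{SVdB}. Remark \ref{rem.geometric} applies here as well.

Our extensions are far from minimal in general. For example the trivial local system has an obvious constant extension, which is not the one that we construct. What the two theorems show is that the existence of an extension, even by smooth and proper categories, puts no condition on the monodromy.
\end{rem}

\end{document}
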